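\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introA}{Theorem \ref{thmdim}}
\newtheorem*{introB}{Corollary \ref{corcenter}}
\newtheorem*{introC}{Corollary \ref{corsplit}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newenvironment{pnum}{\begin{enumerate}[topsep=2pt,itemsep=0pt,label={(\roman*)}]}{\end{enumerate}}

\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}\newcommand{\cZ}{\mathcal Z}
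\newcommand{\one}{\mathbf 1}
\newcommand{\Vect}{\mathsf{Vec}}\newcommand{\sVec}{\mathsf{sVec}}
\newcommand{\sE}{\mathsf E}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}\DeclareMathOperator{\sRep}{sRep}
\DeclareMathOperator{\Kdim}{Kdim}\DeclareMathOperator{\FP}{FPdim}
\DeclareMathOperator{\rad}{rad}\DeclareMathOperator{\im}{im}

\title{Müger Centralizers and the Krull Dimension of Cohomology\\ for Braided Finite Tensor Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Negron and Plavnik conjectured that, in characteristic zero, passing from a finite tensor category to its Drinfeld center preserves finite generation of cohomology and doubles the Krull dimension. They proved this for braided categories with semisimple Müger center. We prove the dimension formula for every braided finite tensor category whose Drinfeld center has finitely generated cohomology, with no condition on the Müger center. More generally, if a non-degenerate braided finite tensor category has finitely generated cohomology, then so does each tensor subcategory, and the Krull dimensions of a subcategory and its centralizer add up to that of the ambient category. The proof shows that finite generation forces the non-semisimple part of the Müger center to split off as a tensor factor, up to the action of a finite group. The finite generation part of the conjecture and the case without a braiding are not settled here.
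\end{abstract}

\tableofcontents

\section{Introduction and summary}

The cohomology of a finite tensor category $\cC$ is the graded commutative algebra $H^*(\cC)=\Ext^*_\cC(\one,\one)$. Every object $X$ gives a module $H^*(\cC,X)=\Ext^*_\cC(\one,X)$ over it. Following \cite{NP}, we say that $\cC$ is \emph{of finite type} if this algebra and all these modules are finitely generated. Etingof and Ostrik \cite{EO} conjectured that this is always the case; see \cite{Bergh} for a recent reformulation. For $\cC$ of finite type, the Krull dimension $\Kdim\cC$ of $H^*(\cC)$ is the rate of growth of a minimal projective resolution of the unit. It vanishes exactly when $\cC$ is semisimple.

Morita equivalent tensor categories can have very different cohomology rings. Negron and Plavnik nevertheless conjectured that, in characteristic zero, both the finite type property and the Krull dimension are Morita invariant. In terms of the Drinfeld center $Z(\cC)$, their conjecture reads as follows \cite[Section~5]{NP}: if $\cC$ is of finite type, then $Z(\cC)$ is of finite type and
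\begin{equation}\label{eqnNP}
\Kdim Z(\cC)=2\Kdim\cC .
\end{equation}
These are two separate assertions. In particular, \eqref{eqnNP} is not a formal consequence of the Etingof--Ostrik conjecture, and it fails in positive characteristic for categories whose center is of finite type (Example~\ref{excharp}).

For a non-degenerate braided category $\cB$, both assertions follow from $Z(\cB)\simeq\cB\boxtimes\cB^{\mathrm{rev}}$ \cite[Proposition~5.4]{NP}. Negron and Plavnik extend this to braided categories with semisimple Müger center, which differ from non-degenerate ones only by operations with finite groups. A general Müger center also involves an exterior algebra. This algebra has cohomology of positive Krull dimension, and it cannot be removed by averaging. We are therefore led to ask:

\begin{itemize}
\item[(Q)] \slshape Does \eqref{eqnNP} hold for a braided category with non-semisimple Müger center, whenever its two sides are defined? What does finite generation for the Drinfeld center say about the position of the Müger center in the category?
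\end{itemize}

The subcategories $\cB$ and $\cB^{\mathrm{rev}}$ of $Z(\cB)$ are each other's centralizers, and this is the only feature of the situation that we use. Our main result is a cohomological counterpart of the formula $\FP\cA\cdot\FP\cA'=\FP\cZ$ for a tensor subcategory $\cA$ of a non-degenerate category $\cZ$ and its centralizer $\cA'$.

\begin{introA}[Dimension Theorem]
Let $\cZ$ be a non-degenerate braided finite tensor category of finite type over an algebraically closed field of characteristic zero. Then every tensor subcategory $\cA\subset\cZ$ is of finite type, and
\[
\Kdim\cA+\Kdim\cA'=\Kdim\cZ .
\]
\end{introA}

This answers the first half of (Q).

\begin{introB}
Let $\cB$ be any braided finite tensor category. If $Z(\cB)$ is of finite type, then so is $\cB$, and $\Kdim Z(\cB)=2\Kdim\cB$.
\end{introB}

For the second half, recall that the Müger center of $\cB$ has the form $\Rep(\Lambda V\rtimes G,z)$. Here $G$ is a finite group, $z\in G$ is central with $z^2=1$, and $V$ is a representation on which $z$ acts by $-1$. Put $\Gamma=G/\langle z\rangle$ and denote the de-equivariantization by $\cB_\Gamma$. We write $\sRep(\Lambda V)$ for the symmetric category of supermodules over the exterior algebra.

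\begin{introC}
Suppose that $Z(\cB)$ is of finite type and that $V\neq0$. Then there is a braided equivalence
\[
\cB_\Gamma\simeq\sRep(\Lambda V)\boxtimes_{\sVec}\cB_0 ,
\]
where $\cB_0$ has Müger center $\sVec$ and Krull dimension $\Kdim\cB-\dim V$.
\end{introC}

\paragraph{The method.}
Let $\Pi$ be a transparent odd line. The double braiding with an extension of $\one$ by $\Pi$ defines an odd central operator $\xi$ on the ambient category. This operator induces a derivation of degree $-1$ on cohomology. If $\xi\neq0$, then it acts freely on projective objects, and in characteristic zero the homotopy defining the derivation cannot be locally nilpotent. Finite generation then forces a class of degree one on which the derivation takes the value $1$ (Theorem~\ref{thmvisible}). Thus every degree one generator of the cohomology of $\Lambda V$ has a partner in the ambient category. The generators and their partners can be removed one at a time, and each removal lowers the Krull dimension by one.

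\paragraph{Scope and earlier work.}
Our results show that, for braided categories, the first assertion of the Negron--Plavnik conjecture implies the second. We do not prove the first assertion, and we do not prove \eqref{eqnNP} for categories without a braiding. Remark~\ref{remconverse} identifies the exact obstruction to the first assertion in the braided case.

The reductions by finite groups in Section~\ref{secreminder} follow the strategy of \cite{NP}. We also rely on Shimizu's results on centralizers \cite{Shimizu} and on Deligne's theorem \cite{Deligne}. Several tools in Section~\ref{secodd} are versions of classical ones: the homology of an odd operator as used by Duflo and Serganova \cite{DS}, the homotopies of Shamash and Eisenbud \cite{Eisenbud}, and Zariski's lemma on derivations taking the value $1$ \cite{Lipman}. The idea that a central subobject contributes polynomial generators to cohomology goes back to Duflot \cite{Duflot}.

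\paragraph{Conventions.}
\begin{enumerate}[topsep=2pt,itemsep=0pt,label={(\arabic*)}]
\item The field $k$ is algebraically closed and, except in Example~\ref{excharp}, of characteristic zero. Our general reference is \cite{EGNO}.
\item Tensor subcategories are full and closed under direct sums, subquotients, tensor products and duals. We write $\cA\vee\cB$ for the tensor subcategory generated by $\cA$ and $\cB$. A tensor functor is \emph{surjective} if every object of the target is a subquotient of an object in its image.
\item The algebra $H^*(\cC)$ acts on all Ext groups through the tensor product. This action commutes with Yoneda products up to sign. If $\cC$ is of finite type, then $\Kdim\cC$ is the order of the pole at $t=1$ of the Hilbert series of $H^*(\cC)$.
\end{enumerate}

\section{A reminder on centralizers and the finite type property}\label{secreminder}

Two objects $X,Y$ of a braided finite tensor category $\cZ$ \emph{centralize} each other if $c_{Y,X}c_{X,Y}=\id$. This relation is symmetric. The objects centralizing a tensor subcategory $\cA$ form a tensor subcategory $\cA'$. The \emph{Müger center} is $\cZ'$, its objects are called \emph{transparent}, and $\cZ$ is \emph{non-degenerate} if $\cZ'=\Vect$. By \cite[Section~4]{Shimizu}, tensor subcategories of a braided finite tensor category satisfy
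\begin{equation}\label{eqnjoin}
\FP(\cA\vee\cB)\,\FP(\cA\cap\cB)=\FP\cA\,\FP\cB .
\end{equation}
If $\cZ$ is non-degenerate, then in addition
\begin{equation}\label{eqncent}
\FP\cA\,\FP\cA'=\FP\cZ ,\qquad \cA''=\cA .
\end{equation}

Every symmetric finite tensor category over $k$ is equivalent to a category $\Rep(\Lambda V\rtimes G,z)$ as in the introduction; see \cite{Deligne} and \cite[Section~9.11]{EGNO}. Its objects are the supermodules over $\Lambda V\rtimes G$ on which $z$ acts by the parity. Its semisimple objects form the tensor subcategory $\Rep(G,z)$, which contains the Tannakian subcategory $\Rep(G/\langle z\rangle)$. If $z=1$, then $V=0$.

Let $\Gamma$ be a finite group, and suppose that $\Rep\Gamma$ lies in the Müger center of $\cC$. The \emph{de-equivariantization} $\cC_\Gamma$ is the category of modules in $\cC$ over the function algebra $O=k^\Gamma$; see \cite[Section~8.23]{EGNO} and \cite[Section~4]{NP}. It is a braided finite tensor category of Frobenius--Perron dimension $\FP\cC/|\Gamma|$. The group $\Gamma$ acts on it by braided autoequivalences, and the equivariantization is $\cC$. The free module functor $F:\cC\to\cC_\Gamma$ is a braided tensor functor. For a module $M$, applying $F$ to its underlying object gives
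\begin{equation}\label{eqnorbit}
F(M)\cong\bigoplus_{\gamma\in\Gamma}\gamma(M).
\end{equation}

The next statement is known \cite{NP}. We recall the proof because we need both directions of each part.

\begin{lemma}\label{lemtransfer}
\leavevmode
\begin{pnum}
\item Let $\cD\subset\cC$ be a tensor subcategory which is a direct summand as an abelian category. Then $\cC$ is of finite type if and only if $\cD$ is, and their Krull dimensions agree.
\item The same holds for $\cC$ and a de-equivariantization $\cC_\Gamma$.
\item The category $\cC\boxtimes\cD$ is of finite type if and only if both factors are. In this case $\Kdim(\cC\boxtimes\cD)=\Kdim\cC+\Kdim\cD$.
\end{pnum}
\end{lemma}

\begin{proof}
In (i), the minimal projective resolution of $\one$ lies in $\cD$.

For (ii), adjunction gives $H^*(\cC_\Gamma,M)=H^*(\cC,M)$. If $\cC$ is of finite type, these are finite $H^*(\cC)$-modules. The algebra $H^*(\cC_\Gamma)=H^*(\cC,O)$ contains $H^*(\cC)$, because $\one$ is a direct summand of $O$. Hence $\cC_\Gamma$ is of finite type and has the same Krull dimension. The converse follows from $H^*(\cC,X)=H^*(\cC_\Gamma,FX)^\Gamma$ and the Hilbert--Noether theorem.

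For (iii), use $H^*(\cC\boxtimes\cD,X\boxtimes Y)=H^*(\cC,X)\otimes H^*(\cD,Y)$. Over a noetherian cohomology ring, finite generation of the modules can be tested on simple objects. This gives one implication and the dimension formula. For the other implication, take $Y=\one$ and divide by the positive degree part of $H^*(\cD)$, and argue symmetrically for $\cD$.
\end{proof}

\begin{lemma}\label{lemsummand}
Let $\cS=\Rep(G,z)$ be a symmetric tensor subcategory of a braided finite tensor category $\cZ$. Then $\cS'$ is a direct summand of $\cZ$ as an abelian category.
\end{lemma}

\begin{proof}
The coend $K=\int^{U\in\cS}U^*\otimes U$ is an algebra which acts naturally on every $X\in\cZ$, through the maps
\[
(\mathrm{ev}_U\otimes\id_X)(\id_{U^*}\otimes c_{X,U}c_{U,X}):U^*\otimes U\otimes X\longrightarrow X .
\]
By duality, $K$ acts through its counit $\varepsilon$ if and only if $X\in\cS'$. Now $K$ is the function algebra of $G$ with the conjugation action. The delta function at the identity is invariant, so it defines a morphism $e:\one\to K$. It satisfies $\varepsilon(e)=1$ and $ae=\varepsilon(a)e$ for $a\in K$. Hence $e$ acts as an idempotent endomorphism of the identity functor of $\cZ$. Its image on every object lies in $\cS'$, and it is the identity on objects of $\cS'$.
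\end{proof}

\begin{lemma}\label{lemglue}
Let $\cA$ and $\cB$ be tensor subcategories of a braided finite tensor category which centralize each other. Suppose that $\cA\cap\cB$ is $\Vect$ or $\sVec$. Then $\cA\vee\cB$ is a de-equivariantization of $\cA\boxtimes\cB$ by a group of order $1$ or $2$, respectively. In particular, it is of finite type if and only if $\cA$ and $\cB$ are, and then
\[
\Kdim(\cA\vee\cB)=\Kdim\cA+\Kdim\cB .
\]
\end{lemma}

In the second case we denote this de-equivariantization by $\cA\boxtimes_{\sVec}\cB$.

\begin{proof}
The tensor product gives a surjective braided tensor functor $T:\cA\boxtimes\cB\to\cA\vee\cB$. Suppose that $\cA\cap\cB=\sVec$, with odd line $\Pi$. Then $\Pi\boxtimes\Pi$ generates a transparent copy of $\Rep(\mathbb Z/2)$, and $T$ sends its function algebra $O$ to the algebra $\one\times\one$. Choosing a factor gives a surjective braided tensor functor $M\mapsto T(M)\otimes_{T(O)}\one$ on the de-equivariantization.

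In both cases we have a surjective tensor functor between categories of equal Frobenius--Perron dimension, by \eqref{eqnjoin}. Such a functor is an equivalence \cite[Section~6.3]{EGNO}. The rest follows from Lemma~\ref{lemtransfer}.
\end{proof}

\section{Odd primitive operators and finite generation}\label{secodd}

In this section $\cC$ is a braided finite tensor category with a fixed transparent copy of $\sVec$. We denote the odd line by $\Pi$ and call a morphism $X\to\Pi\otimes Y$ an \emph{odd morphism} from $X$ to $Y$. The tensor product extends to odd morphisms and obeys the Koszul sign rule \cite{BE}. As a module category over $\sVec$, we identify $\cC$ with the finite-dimensional supermodules over a finite-dimensional superalgebra \cite[Section~7.10]{EGNO}. This allows us to compute with elements.

An \emph{odd primitive operator} on $\cC$ is a natural family of odd endomorphisms $\xi_X$ such that
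\[
\xi_{X\otimes Y}=\xi_X\otimes\id_Y+\id_X\otimes\xi_Y ,\qquad \xi_\Pi=0 .
\]
Then $\xi_{\Pi\otimes X}=\id_\Pi\otimes\xi_X$, so $\xi$ supercommutes with all homogeneous morphisms. Applying this to $\xi_X$ itself gives $\xi^2=0$. In particular, $\xi$ vanishes on simple objects.

Let $\cC^\xi$ be the full subcategory on which $\xi$ vanishes. It is closed under subquotients and tensor products. Naturality with respect to the coevaluation shows that it is closed under duals. Thus $\cC^\xi$ is a tensor subcategory containing all simple objects. If $P$ is the projective cover of a simple object in $\cC$, then $P/\xi P$ is its projective cover in $\cC^\xi$.

We call $\xi$ \emph{visible} if it is non-zero on some extension $0\to\Pi\to M\to\one\to0$. Our goal is to prove that finite generation makes every non-zero $\xi$ visible.

\begin{lemma}\label{lemexact}
If $\xi\neq0$, then $\ker\xi_P=\im\xi_P$ for every projective object $P$. Consequently, $\FP\cC^\xi=\frac12\FP\cC$.
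\end{lemma}

\begin{proof}
Put $H_\xi(X)=\ker\xi_X/\im\xi_X$. Since the tensor product is exact, we have the Künneth formula
\[
H_\xi(X\otimes Y)\cong H_\xi(X)\otimes H_\xi(Y).
\]
Indeed, $\xi$ vanishes on $N=\ker\xi_X$ and on $X/N$. The connecting map of the sequence $0\to N\otimes Y\to X\otimes Y\to(X/N)\otimes Y\to0$ is the injection $\xi:X/N\to N$ tensored with $H_\xi(Y)$, and the formula follows.

The function $\varphi(P)=\FP H_\xi(P)$ extends linearly to the real Grothendieck group of projective objects. Consider the regular element $\rho=\sum_L\FP(L)[P_L]$, where $L$ runs over the simple objects and $P_L$ is the projective cover. It satisfies $\rho\cdot[Y]=\FP(Y)\rho$ in this group \cite[Section~6.1]{EGNO}. Therefore
\[
\varphi(\rho)\,\FP H_\xi(Y)=\varphi(\rho)\,\FP Y .
\]
Choose $Y$ with $\xi_Y\neq0$. Then $\FP H_\xi(Y)<\FP Y$, so $\varphi(\rho)=0$. By positivity, $H_\xi(P_L)=0$ for all $L$. It follows that $\FP(P_L/\xi P_L)=\frac12\FP P_L$, which gives the last assertion.
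\end{proof}

We now let $\xi$ act on cohomology. Set
\[
\sE(X,Y)=\Ext^*_\cC(X,Y)\oplus\Ext^*_\cC(X,\Pi\otimes Y),\qquad R=\sE(\one,\one),
\]
and give $\Ext^n_\cC(X,\Pi^{\otimes a}\otimes Y)$ the parity $n+a$. We write $\sE_\xi(X,Y)$ for the same groups computed in $\cC^\xi$. Accordingly, we shift the parity of the $n$-th term of each projective resolution by $n$, so that the differential $d$ is odd. All signs below refer to parity alone. If $P^X$ and $P^Y$ are projective resolutions, then $\sE(X,Y)$ is the cohomology of the complex of even and odd maps $P^X\to P^Y$, with the supercommutator $[d,-]$ as differential. Composition induces the Yoneda product up to signs.

For $X\in\cC^\xi$, fix a minimal projective resolution $P^X$ in $\cC$. The operator $\xi$ is a closed odd endomorphism of $P^X$ which induces zero on $X$. We can therefore choose an even map $h=h_X:P^X_n\to P^X_{n+1}$ with $dh-hd=\xi$. Since $h$ commutes with $\xi$, we obtain
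\begin{equation}\label{eqnpower}
dh^n-h^nd=n\,\xi h^{n-1}\qquad(n\ge1).
\end{equation}
For $X,Y\in\cC^\xi$ and $f:P^X\to P^Y$, put
\[
\partial f=h_Yf-fh_X .
\]
This operation commutes with $[d,-]$, because $[\xi,f]=0$. It induces an even map $\partial:\sE^n(X,Y)\to\sE^{n-1}(X,Y)$ with $\partial(fg)=(\partial f)g+f(\partial g)$. The augmentation of $P^Y$ vanishes on the image of $h_Y$. Hence, if classes are represented by maps $f:P^X\to Y$, then
\begin{equation}\label{eqnpartial}
\partial f=-fh_X .
\end{equation}

\begin{lemma}\label{lemslice}
The operator $\xi$ is visible if and only if $\partial R^1\neq0$. In this case there is $w\in\Ext^1_\cC(\one,\Pi)$ with $\partial w=1$.
\end{lemma}

\begin{proof}
The space $R^0=k$ is even, so $\partial$ vanishes on the odd part of $R^1$. The even part is $\Ext^1_\cC(\one,\Pi)$. Let $w$ be the class of an extension $M$ with inclusion $\iota:\Pi\to M$, and put $P=P^{\one}$. Lift the augmentation to $g:P_0\to M$. Then $w$ is represented by the map $f:P_1\to\Pi$ with $\iota f=gd$. On $P_0$ we have $dh=\xi$, and therefore
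\[
\iota fh=gdh=\xi g .
\]
Now $M=g(P_0)+\iota(\Pi)$, and $\xi$ vanishes on $\Pi$. So $\xi_M\neq0$ if and only if $fh\neq0$. By \eqref{eqnpartial}, this means $\partial w\neq0$.
\end{proof}

The following lemma depends on the characteristic being zero.

\begin{lemma}\label{lemgysin}
Let $\xi\neq0$ and $P=P^{\one}$.
\begin{pnum}
\item We have $h^n(P_0)\neq0$ for all $n\ge0$.
\item For $Y\in\cC^\xi$ there is a long exact sequence
\[
\cdots\longrightarrow\sE^n_\xi(\one,Y)\longrightarrow\sE^n(\one,Y)\xrightarrow{\ \partial\ }\sE^{n-1}(\one,Y)\longrightarrow\sE^{n+1}_\xi(\one,Y)\longrightarrow\cdots ,
\]
in which the map $\sE^n_\xi\to\sE^n$ is induced by the inclusion $\cC^\xi\subset\cC$.
\end{pnum}
\end{lemma}

\begin{proof}
Put $\bar P=P/\xi P$. This is a complex of projective objects of $\cC^\xi$ with $H_0(\bar P)=\one$. By Lemma~\ref{lemexact}, the sequence
\[
0\longrightarrow\bar P\xrightarrow{\ \xi\ }P\longrightarrow\bar P\longrightarrow0
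\]
is exact. The complex $P$ has homology only in degree zero, where $\xi$ induces the zero map. Hence the connecting map $\delta:H_{n+1}(\bar P)\to H_n(\bar P)$ is bijective for every $n\ge0$.

The map $h$ descends to $\bar P$, where it commutes with $d$. For $x\in P_0$, equation \eqref{eqnpower} gives $dh^nx=n\,\xi h^{n-1}x$, that is,
\[
\delta[h^nx]=n\,[h^{n-1}x].
\]
Thus $\delta^nh^n$ is multiplication by $n!$ on $H_0(\bar P)$. It follows that $h^n:H_0(\bar P)\to H_n(\bar P)$ is bijective, which proves (i).

It also follows that $h:H_n(\bar P)\to H_{n+1}(\bar P)$ is bijective for all $n\ge0$. The cone of $h$ on $\bar P$ is therefore a projective resolution of $\one$ in $\cC^\xi$. The map from $P$ through $\bar P$ to this cone lifts the identity of $\one$. Maps $P\to Y$ are the same as maps $\bar P\to Y$. Taking maps from the cone to $Y$ and using \eqref{eqnpartial} gives (ii).
\end{proof}

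\begin{theorem}\label{thmvisible}
If $\cC$ is of finite type, then every non-zero odd primitive operator on $\cC$ is visible.
\end{theorem}

\begin{proof}
Suppose that $\xi\neq0$ is not visible. Let $\mathfrak m=R^{>0}$. By Lemma~\ref{lemslice} we have $\partial R^1=0$, and hence $\partial\mathfrak m\subset\mathfrak m$.

Let $L$ be the direct sum of all simple objects, and consider the right $R$-module $N=\sE(\one,L)$. Since $L\in\cC^\xi$, the map $\partial$ is defined on $N$. The Leibniz rule gives
\[
\partial(N\mathfrak m^s)\subset N\mathfrak m^s\qquad(s\ge0).
\]
Both $R$ and $N$ are finite modules over $H^*(\cC)$. Hence there is $D\ge1$ such that the algebra $R$ and the module $N$ are generated in degrees at most $D$.

Fix $j\ge0$ and let $m>(j+1)D$. Then $N^m\subset N\mathfrak m^{j+1}$. The latter space is stable under $\partial$ and is zero in degree $j$. Therefore
\[
\partial^{\,m-j}(N^m)=0 .
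\]
The resolution $P=P^{\one}$ is minimal, so $N^n$ is the space of all even and odd maps $P_n\to L$. By \eqref{eqnpartial}, every map $P_m\to L$ thus vanishes on $h^{m-j}(P_j)$. In other words,
\[
h^{m-j}(P_j)\subset\rad P_m .
\]

Applying this repeatedly, we find degrees $0=j_0<j_1<j_2<\cdots$ such that $h^{j_{s+1}-j_s}$ sends $P_{j_s}$ into $\rad P_{j_{s+1}}$. Since $h$ is a module map, $h^{j_s}(P_0)\subset\rad^sP_{j_s}$. The radical of the finite-dimensional superalgebra is nilpotent, so $h^{j_s}(P_0)=0$ for large $s$. This contradicts Lemma~\ref{lemgysin}~(i).
\end{proof}

A visible operator accounts for exactly one polynomial generator of the cohomology.

\begin{proposition}\label{propremove}
Let $\xi$ be visible. Then $\cC$ is of finite type if and only if $\cC^\xi$ is, and in this case
\[
\Kdim\cC=\Kdim\cC^\xi+1 .
\]
\end{proposition}

\begin{proof}
Choose $w\in\Ext^1_\cC(\one,\Pi)$ with $\partial w=1$, and let $Y\in\cC^\xi$. On $\sE(\one,Y)$ the operator $\partial$ is locally nilpotent, and $\partial(fw)=(\partial f)w+f$. In characteristic zero these two facts imply that $\partial$ is surjective and that $\sE(\one,Y)=\bigoplus_{j\ge0}(\ker\partial)w^j$. Indeed, if $\partial^{n+1}f=0$, then $f-\frac1{n!}(\partial^nf)w^n$ is killed by $\partial^n$, so the spaces $(\ker\partial)w^j$ span. The formula $\partial(gw^j)=jgw^{j-1}$ for $g\in\ker\partial$ shows that the expansion is unique and that $\partial$ is surjective.

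Lemma~\ref{lemgysin}~(ii) now identifies $\ker\partial$ with $\sE_\xi(\one,Y)$. Hence multiplication is an isomorphism
\begin{equation}\label{eqnfree}
\sE_\xi(\one,Y)\otimes k[w]\xrightarrow{\ \cong\ }\sE(\one,Y).
\end{equation}
In particular,
\begin{equation}\label{eqnquot}
H^*(\cC,Y)=H^*(\cC^\xi,Y)\oplus\Ext^*_\cC(\Pi,Y)\,w .
\end{equation}
The second summand is an $H^*(\cC)$-submodule, by Convention~(3).

Suppose that $\cC$ is of finite type. For $Y=\one$, equation \eqref{eqnquot} exhibits $H^*(\cC^\xi)$ as the quotient of $H^*(\cC)$ by the ideal $\Ext^*_\cC(\Pi,\one)w$. For general $Y$, it exhibits $H^*(\cC^\xi,Y)$ as a quotient module of $H^*(\cC,Y)$ which is killed by this ideal. So $\cC^\xi$ is of finite type.

Conversely, suppose that $\cC^\xi$ is of finite type. By \eqref{eqnfree}, the module $H^*(\cC,Y)$ is finite over the finitely generated commutative algebra $H^{\mathrm{even}}(\cC^\xi)[w^2]$ for every $Y\in\cC^\xi$. This includes all simple objects of $\cC$, and it extends to all objects by induction on the length. So $\cC$ is of finite type.

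Finally, \eqref{eqnfree} shows that the Hilbert series of $R$ is that of $\sE_\xi(\one,\one)$ divided by $1-t$. These two algebras contain $H^*(\cC)$ and $H^*(\cC^\xi)$, respectively, and are finite over them. Comparing the poles at $t=1$ gives the dimension formula.
\end{proof}

\section{Dimension Theorem}\label{secdim}

We now apply these results to the operators that come from the double braiding.

\begin{theorem}[Dimension Theorem]\label{thmdim}
Let $\cZ$ be a non-degenerate braided finite tensor category of finite type. Then every tensor subcategory $\cA\subset\cZ$ is of finite type, and
\[
\Kdim\cA+\Kdim\cA'=\Kdim\cZ .
\]
\end{theorem}

The intersection $\cE=\cA\cap\cA'$ is symmetric. We fix the notation
\[
\cE=\Rep(\Lambda V\rtimes G,z),\qquad \cS=\Rep(G,z),\qquad\Gamma=G/\langle z\rangle,\qquad r=\dim V,
\]
and let $c\in\{1,2\}$ be the order of $z$. The proof has three steps:
\begin{pnum}
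\item Remove the finite group $\Gamma$.
\item Attach an odd primitive operator to each generator of $V^*$, and find a partner for it by Theorem~\ref{thmvisible}.
\item Remove the generators and their partners, and apply Lemma~\ref{lemglue} to what is left.
\end{pnum}

\paragraph{Step (i).}
The category $\cS'$ contains $\cA$ and $\cA'$, and $\Rep\Gamma$ is transparent in it. Put $\cY=(\cS')_\Gamma$. For a tensor subcategory $\cD$ with $\Rep\Gamma\subset\cD\subset\cS'$, we regard $\cD_\Gamma$ as the tensor subcategory of $\cY$ of modules whose underlying object lies in $\cD$. Write
\[
\cA^+=\cA_\Gamma,\qquad \cA^-=(\cA')_\Gamma .
\]

\begin{lemma}\label{lemreduce}
The categories $\cY,\cA^+,\cA^-$ are of finite type if and only if $\cZ,\cA,\cA'$ are, respectively, and the corresponding Krull dimensions agree. The subcategories $\cA^+$ and $\cA^-$ are each other's centralizers in $\cY$, their intersection is $\cE_\Gamma$, and
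\begin{equation}\label{eqnFPY}
\FP\cA^+\,\FP\cA^-=c\,\FP\cY .
\end{equation}
The Müger center of $\cY$ is $\cS_\Gamma$.
\end{lemma}

\begin{proof}
The first assertion follows from Lemmas~\ref{lemtransfer} and~\ref{lemsummand}.

Let $\cD$ be as above and $M\in\cY$. The subcategory $\cD_\Gamma$ is stable under $\Gamma$. By \eqref{eqnorbit}, each of its objects is a summand of some $F(X)$ with $X\in\cD$. Again by \eqref{eqnorbit}, $M$ centralizes $\cD_\Gamma$ if and only if $F(M)$ centralizes $F(\cD)$. Since $F$ is braided and faithful, this holds if and only if the underlying object of $M$ centralizes $\cD$. Taking $\cD=\cA,\cA',\cS'$ and using \eqref{eqncent} gives the assertions on centralizers and on the Müger center. The assertion on the intersection is clear from the definitions.

Finally, \eqref{eqncent} gives $\FP\cS'=\FP\cZ/(c|\Gamma|)$. Thus both sides of \eqref{eqnFPY} equal $\FP\cZ/|\Gamma|^2$.
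\end{proof}

If $r=0$, then $\cE_\Gamma$ is $\Vect$ or $\sVec$, of dimension $c$. In this case $\cY=\cA^+\vee\cA^-$ by \eqref{eqnjoin} and \eqref{eqnFPY}, and the theorem follows from Lemma~\ref{lemglue}. From now on we assume $r>0$. Then
\[
c=2,\qquad \cS_\Gamma=\sVec,\qquad\cE_\Gamma=\sRep(\Lambda V),\qquad \FP\cE_\Gamma=2^{r+1},
\]
and Section~\ref{secodd} applies to $\cY$ and to its tensor subcategories containing $\Pi$.

\paragraph{Step (ii).}
Put $\Theta=\Ext^1_\cY(\one,\Pi)$. For $v\in\Theta$, let
\[
0\longrightarrow\Pi\xrightarrow{\ \iota\ }M_v\xrightarrow{\ \pi\ }\one\longrightarrow0
\]
be the corresponding extension. Since $\Pi$ and $\one$ are transparent, the double braiding of $M_v$ with $X\in\cY$ is the identity on the subobject $\Pi\otimes X$ and on the quotient $X$. Hence there is a unique morphism $(\xi_v)_X:X\to\Pi\otimes X$ with
\begin{equation}\label{eqnmono}
c_{X,M_v}c_{M_v,X}=\id+(\iota\otimes\id_X)\,(\xi_v)_X\,(\pi\otimes\id_X).
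\end{equation}

\begin{lemma}\label{lemoperators}
The family $\xi_v$ is an odd primitive operator on $\cY$. It depends linearly on $v$ and is non-zero for $v\neq0$. There is a bilinear form $\langle-,-\rangle$ on $\Theta$ such that the following are equivalent:
\begin{pnum}
\item $\langle v,w\rangle=0$;
\item $\xi_v$ vanishes on $M_w$;
\item $M_v$ and $M_w$ centralize each other.
\end{pnum}
In particular, $\langle v,w\rangle=0$ if and only if $\langle w,v\rangle=0$.
\end{lemma}

\begin{proof}
Naturality of the braiding in $X$ shows that $\xi_v$ is natural. Naturality in the other variable, applied to the pullbacks and pushouts defining Baer sums and scalar multiples, shows that $\xi_v$ is linear in $v$.

By the hexagon axioms, the double braiding of $M_v$ with $X\otimes Y$ is a composite of two maps. One is the double braiding with $X$. The other is the double braiding with $Y$, conjugated by the braiding that moves $M_v$ past $X$. Insert \eqref{eqnmono} into both. The product of the two correction terms vanishes because $\pi\iota=0$, and the remaining terms give the Leibniz rule. Since $\Pi$ is transparent, $\xi_v$ vanishes on $\Pi$.

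By \eqref{eqnmono}, $\xi_v$ vanishes on $X$ exactly when $X$ centralizes $M_v$. If $\xi_v=0$, then $M_v$ lies in the Müger center $\sVec$ of $\cY$. The extension then splits, so $v=0$.

Since $\xi_v$ vanishes on $\Pi$ and on $\one$, its value on $M_w$ factors uniquely as
\[
M_w\xrightarrow{\ \pi\ }\one\longrightarrow\Pi\otimes\Pi\xrightarrow{\ \id\otimes\iota\ }\Pi\otimes M_w .
\]
Under a fixed isomorphism $\Pi\otimes\Pi\cong\one$, the middle map is a scalar. We define $\langle v,w\rangle$ to be this scalar. It is linear in $v$, and naturality shows as before that it is linear in $w$. The equivalences follow from the construction.
\end{proof}

The space $\Ext^1_{\cE_\Gamma}(\one,\Pi)\cong V^*$ embeds into $\Theta$, because $\cE_\Gamma$ is a full subcategory. Choose a basis $v_1,\dots,v_r$ of it. As $\cE_\Gamma$ is symmetric,
\begin{equation}\label{eqnisotropic}
\langle v_i,v_j\rangle=0\qquad\text{for all } i,j .
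\end{equation}
The category $\cY$ is of finite type by Lemma~\ref{lemreduce}. Theorem~\ref{thmvisible} and Lemma~\ref{lemoperators} therefore show that $\langle v,-\rangle\neq0$ for every non-zero $v\in\Theta$. So the functionals $\langle v_i,-\rangle$ are linearly independent, and there are $w_1,\dots,w_r\in\Theta$ with
\begin{equation}\label{eqndual}
\langle v_i,w_j\rangle=\delta_{ij}.
\end{equation}
By the last assertion of Lemma~\ref{lemoperators}, $\langle w_j,v_i\rangle$ is non-zero exactly for $i=j$. We need no information on the values $\langle w_i,w_j\rangle$.

\paragraph{Step (iii).}
For a tensor subcategory $\cD\subset\cY$ containing $\cE_\Gamma$, let $\cD_0\subset\cD$ be the subcategory on which $\xi_{w_1},\dots,\xi_{w_r}$ vanish.

\begin{lemma}\label{lemcut}
Let $\cE_\Gamma\subset\cD\subset\cY$, and let $\mathcal K\subset\cY$ be the subcategory on which $\xi_{v_1},\dots,\xi_{v_r}$ vanish. For each of the inclusions $\cD_0\subset\cD$ and $\mathcal K\subset\cY$, the ratio of the Frobenius--Perron dimensions is $2^r$. The smaller category is of finite type if and only if the larger one is, and then its Krull dimension is smaller by $r$.
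\end{lemma}

\begin{proof}
Impose the conditions $\xi_{w_i}=0$ on $\cD$ one at a time. The object $M_{v_i}$ lies in $\cD$ and is killed by $\xi_{w_1},\dots,\xi_{w_{i-1}}$, but not by $\xi_{w_i}$. Hence $\xi_{w_i}$ is visible on the category obtained after $i-1$ steps. Lemma~\ref{lemexact} and Proposition~\ref{propremove} apply at each step.

For $\mathcal K\subset\cY$, the argument is the same. By \eqref{eqndual}, the object $M_{w_i}$ is killed by $\xi_{v_1},\dots,\xi_{v_{i-1}}$, but not by $\xi_{v_i}$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thmdim}]
Both $\cA^+$ and $\cA^-$ centralize $\cE_\Gamma$, so
\[
\cE_\Gamma\subset\cA^\pm\subset\mathcal K .
\]
We apply Lemma~\ref{lemcut} to all four of these categories.

The category $(\cE_\Gamma)_0$ contains $\sVec$ and has Frobenius--Perron dimension $2$. Hence
\[
\cA^+_0\cap\cA^-_0=(\cE_\Gamma)_0=\sVec .
\]
By \eqref{eqnjoin} and \eqref{eqnFPY},
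\[
\FP(\cA_0^+\vee\cA_0^-)=\frac{\FP\cA^+\,\FP\cA^-}{2\cdot4^r}=\frac{\FP\cY}{4^r}=\FP\mathcal K_0 .
\]
The inclusion $\cA_0^+\vee\cA_0^-\subset\mathcal K_0$ is therefore an equality.

Since $\cY$ is of finite type, so are $\mathcal K$ and $\mathcal K_0$. By Lemma~\ref{lemglue}, so are $\cA_0^\pm$, and hence so are $\cA^\pm$. Moreover,
\begin{align*}
\Kdim\cY&=\Kdim\mathcal K_0+2r\\
&=(\Kdim\cA_0^++r)+(\Kdim\cA_0^-+r)\\
&=\Kdim\cA^++\Kdim\cA^- .
\end{align*}
Lemma~\ref{lemreduce} transfers these statements to $\cZ$, $\cA$ and $\cA'$.
\end{proof}

\begin{remark}\label{remconverse}
Finite generation entered the construction of the subcategories only through the existence of the classes $w_i$ in \eqref{eqndual}. Once these exist, every implication about the finite type property in the proof is reversible. So for an arbitrary non-degenerate $\cZ$ and a tensor subcategory $\cA$, the following are equivalent:
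\begin{pnum}
\item $\cZ$ is of finite type.
\item $\cA$ and $\cA'$ are of finite type, and $\xi_v$ is visible on $\cY$ for every non-zero $v\in V^*$.
\end{pnum}
The last condition is empty when $\cA\cap\cA'$ is semisimple. For $\cA=\cB\subset Z(\cB)$, it is exactly what remains to be proved of the Negron--Plavnik conjecture for the braided category $\cB$. It involves only the double braiding of objects of length two.
\end{remark}

\section{Drinfeld centers and the splitting of the Müger center}\label{secapp}

The Drinfeld center of a finite tensor category is factorizable \cite[Proposition~8.6.3]{EGNO}, and hence non-degenerate \cite[Theorem~1.1]{Shimizu}. If $\cB$ is braided, its braiding and the reverse braiding embed $\cB$ and $\cB^{\mathrm{rev}}$ into $Z(\cB)$. These two subcategories centralize each other. Since $\FP Z(\cB)=(\FP\cB)^2$, equation \eqref{eqncent} shows that the centralizer of $\cB$ is exactly $\cB^{\mathrm{rev}}$. Their intersection is the Müger center of $\cB$.

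\begin{corollary}\label{corcenter}
Let $\cB$ be any braided finite tensor category. If $Z(\cB)$ is of finite type, then so is $\cB$, and $\Kdim Z(\cB)=2\Kdim\cB$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thmdim} to $\cB\subset Z(\cB)$. The categories $\cB$ and $\cB^{\mathrm{rev}}$ have the same underlying tensor category, and so the same cohomology.
\end{proof}

That $\cB$ inherits the finite type property from its center is already in \cite{NP}; the new statement is the formula. Morita equivalent categories have equivalent centers. Hence, in a Morita class whose center is of finite type, all members that admit a braiding have the same Krull dimension.

\begin{example}[Quasitriangular Hopf algebras]
Let $H$ be a finite-dimensional quasitriangular Hopf algebra such that $\Rep D(H)$ is of finite type. Then
\[
\Kdim\Ext^*_{D(H)}(k,k)=2\Kdim\Ext^*_H(k,k).
\]
No assumption is made on the $R$-matrix or on the dimension of $H$.
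\end{example}

We return to the second half of (Q). Write the Müger center of $\cB$ as $\Rep(\Lambda V\rtimes G,z)$ and put $\Gamma=G/\langle z\rangle$.

\begin{corollary}\label{corsplit}
Suppose that $Z(\cB)$ is of finite type and that $V\neq0$. Then there is a braided equivalence
\[
\cB_\Gamma\simeq\sRep(\Lambda V)\boxtimes_{\sVec}\cB_0 ,
\]
where $\cB_0$ has Müger center $\sVec$ and Krull dimension $\Kdim\cB-\dim V$.
\end{corollary}

\begin{proof}
Use the notation of Section~\ref{secdim} with $\cA=\cB\subset Z(\cB)$, and set $\cB_0=\cA_0^+$. Its Krull dimension is given by Lemma~\ref{lemcut}. The subcategories $\cE_\Gamma=\sRep(\Lambda V)$ and $\cB_0$ of $\cB_\Gamma$ centralize each other, and their intersection is $(\cE_\Gamma)_0=\sVec$. By \eqref{eqnjoin} and Lemma~\ref{lemcut},
\[
\FP(\cE_\Gamma\vee\cB_0)=2^r\FP\cB_0=\FP\cB_\Gamma .
\]
So they generate $\cB_\Gamma$, and Lemma~\ref{lemglue} gives the equivalence.

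A transparent object of $\cB_0$ also centralizes $\cE_\Gamma$, and hence all of $\cB_\Gamma=\cA^+$. By Lemma~\ref{lemreduce}, it lies in $\cA^-\cap\cB_0=\cE_\Gamma\cap\cB_0=\sVec$.
\end{proof}

In particular, if a braided finite tensor category with $V\neq0$ had no such splitting, then its Drinfeld center would be a counterexample to the Etingof--Ostrik conjecture.

\begin{example}[Positive characteristic]\label{excharp}
Let $k$ have characteristic $p>0$ and take $\cB=\Rep(\mathbb Z/p)$. As a tensor category, $Z(\cB)$ is $\Vect_{\mathbb Z/p}\boxtimes\Rep(\mathbb Z/p)$. Both $\cB$ and $Z(\cB)$ are of finite type and have Krull dimension one. So Theorem~\ref{thmdim} and Corollary~\ref{corcenter} fail in every positive characteristic.
\end{example}

\end{document}
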